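# Equivalence and Canonical Forms in LF by Admissibility of Cut

Claude

*Autonomous unpublished manuscript*

## Abstract

Harper and Pfenning proved that a type-directed algorithm decides $\beta\eta$-equality in the LF type theory. They deduced that type-checking is decidable and that every well-typed object has a quasi-canonical form. The existing proofs pass through a logical relation, the confluence and normalization of a rewriting system, or a second calculus of canonical forms.

We give a self-contained proof, for the same rules and the same algorithm, that uses none of these. The algorithm accepts two terms exactly when a certain partial function takes the same value on both, which makes it symmetric and transitive. It is closed under substitution by a cut-admissibility argument of the kind Abel used for higher-order subtyping. Completeness then follows by checking each rule of definitional equality directly.

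## 1 Introduction

In the logical framework LF [HHP93], a proof is checked by checking the type of the object that represents it. Types contain objects, so the checker must decide when two objects are equal. To recover the proof that an object represents, one must also bring the object into canonical form.

Harper and Pfenning [HP05] solve both problems with an algorithm $\Gamma^-\vdash U\Longleftrightarrow V:W^-$, directed by the simple type $W^-$ that remains when dependencies are erased from $W$. Their main theorem concerns objects, families, or kinds $U,V$ with a common classifier $W$ in a valid context $\Gamma$. It states that the algorithm terminates and that

$$\Gamma\vdash U=V:W\quad\text{if and only if}\quad\Gamma^-\vdash U\Longleftrightarrow V:W^-.$$

Decidability of type-checking and existence of quasi-canonical forms follow.

Their completeness proof, following Coquand [Coq91], uses a Kripke logical relation. The relation is extended to substitutions, shown to be monotone, symmetric, transitive, and closed under head expansion, and then connected to both notions of equality. Urban, Cheney, and Berghofer [UCB11] mechanized this development, and found and repaired a gap in its soundness proof.

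Other proofs put the work elsewhere. Goguen derives the correctness of the algorithm from previously established metatheory of LF [Gog05b], and separately reduces type-checking with $\beta\eta$-equality to the $\beta$-theory [Gog05a]. Watkins et al. [WCPW02] admit only canonical forms and replace substitution by hereditary substitution. Returning from their system to the original rules takes the algebra of that operation and a translation between the two calculi, as in the proof of Martens and Crary [MC12]. For a richer theory, Liu and Weirich [LW26] combine confluence with a semantic proof of normalization.

In this paper we argue about the algorithm itself. The obstacle to a direct completeness proof is application: from $M\Longleftrightarrow N$ and $P\Longleftrightarrow Q$ we need $M\,P\Longleftrightarrow N\,Q$. But the algorithm has already compared $M\,x$ with $N\,x$ for a fresh $x$. We replay that comparison with $P$ for $x$ on the left and $Q$ for $x$ on the right. The replay is interrupted only where $x$ is applied to arguments, and those arguments have smaller simple types than $x$. Induction on the type of $x$ finishes the proof.

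This induction is not new. It is that of structural cut elimination [Pfe00], of the normalization proof of Joachimski and Matthes [JM03], and of hereditary substitution. The closest earlier work is by Abel [Abe08], who used it to prove completeness of an algorithm that compares simply kinded type constructors modulo $\beta\eta$. He also stated in a talk that the technique works for LF [Abe06]. We know of no written proof of the full theorem along these lines.

Our contribution is such a proof, together with simplifications of the parts that removing the logical relation would leave untouched:

- One lemma about a normal-form function gives symmetry, transitivity, and the termination argument. Harper and Pfenning observe at the end of their development that the algorithm compares quasi-canonical forms; we start there. Stone and Harper [SH06] similarly put normalization before comparison for singleton types.
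- One substitution lemma gives reflexivity, functionality, and context conversion as special cases.
- Objects, families, and kinds are treated together, as is customary for pure type systems [Bar92]. Soundness becomes an induction on a single judgment, including the case identified in [UCB11].

No result from the literature is assumed.

Section 2 presents LF and its elementary properties, and Section 3 presents the algorithm. Sections 4 and 5 prove completeness and soundness. Section 6 derives decidability, and Section 7 treats quasi-canonical forms. Section 8 compares the proof with the original.

## 2 The LF Type Theory

We use the system of [HP05], which has no $\lambda$-abstraction at the level of families. Rules that differ only in their level are written once.

### 2.1 Syntax

$$
\begin{aligned}
\text{Kinds}\quad K&::=\text{type}\mid\Pi x{:}A.\,K\\
\text{Families}\quad A,B,C&::=a\mid A\,M\mid\Pi x{:}A.\,B\\
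\text{Objects}\quad M,N,O,P,Q&::=c\mid x\mid\lambda x{:}A.\,M\mid M\,N
\end{aligned}
$$

We let $U,V$ range over expressions of all three levels. A *classifier* $W$ is a family, a kind, or the symbol $\text{kind}$, and $s$ is either $\text{type}$ or $\text{kind}$. Single and simultaneous substitution of objects are written $[M/x]U$ and $U[\sigma]$.

A signature $\Sigma$ lists declarations $a{:}K$ and $c{:}A$, and a context $\Gamma$ lists declarations $x{:}A$. No name is declared twice. A *head* $h$ is a variable, a constant, or $\text{type}$. We write $\Gamma(h)$ for its classifier in $\Gamma$ or $\Sigma$, with $\Gamma(\text{type})=\text{kind}$. A *spine* is an expression $h\,M_1\cdots M_n$ with $n\ge0$.

Expressions are identified up to renaming of bound variables. A variable added to a context is always fresh; in particular, when a rule adds it, it is not free in the conclusion. We rename such variables in derivations without comment.

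### 2.2 Typing Rules

In $\Gamma\vdash U:W$ and $\Gamma\vdash U=V:W$, objects are classified by families, families by kinds, and kinds by $\text{kind}$. Only instances that respect these levels are allowed.

$$
\frac{}{\Gamma\vdash h:\Gamma(h)}\,(\text{head})
\qquad
\frac{\Gamma\vdash U:\Pi x{:}A.\,W\quad\Gamma\vdash M:A}{\Gamma\vdash U\,M:[M/x]W}\,(\text{app})
$$

$$
\frac{\Gamma\vdash A:\text{type}\quad\Gamma,x{:}A\vdash M:B}{\Gamma\vdash\lambda x{:}A.\,M:\Pi x{:}A.\,B}\,(\text{lam})
\qquad
\frac{\Gamma\vdash A:\text{type}\quad\Gamma,x{:}A\vdash U:s}{\Gamma\vdash\Pi x{:}A.\,U:s}\,(\text{pi})
$$

$$
\frac{\Gamma\vdash U:W\quad\Gamma\vdash W=W':s}{\Gamma\vdash U:W'}\,(\text{conv})
$$

An expression is *typable* if it has a classifier. A classifier $W$ is *valid* if it is $\text{kind}$ or $\Gamma\vdash W:s$. A context is valid if each declared type is valid in the preceding context. A signature is valid if each declared classifier is valid in the empty context over the preceding signature. We fix a valid signature.

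### 2.3 Definitional Equality

$$
\frac{}{\Gamma\vdash h=h:\Gamma(h)}\,(\text{=head})
\qquad
\frac{\Gamma\vdash U=V:\Pi x{:}A.\,W\quad\Gamma\vdash M=N:A}{\Gamma\vdash U\,M=V\,N:[M/x]W}\,(\text{=app})
$$

$$
\frac{\Gamma\vdash A'=A:\text{type}\quad\Gamma\vdash A''=A:\text{type}\quad\Gamma,x{:}A\vdash M=N:B}{\Gamma\vdash\lambda x{:}A'.\,M=\lambda x{:}A''.\,N:\Pi x{:}A.\,B}\,(\text{=lam})
$$

$$
\frac{\Gamma\vdash A:\text{type}\quad\Gamma\vdash A=B:\text{type}\quad\Gamma,x{:}A\vdash U=V:s}{\Gamma\vdash\Pi x{:}A.\,U=\Pi x{:}B.\,V:s}\,(\text{=pi})
$$

$$
\frac{\Gamma\vdash A:\text{type}\quad\Gamma\vdash M:\Pi x{:}A.\,B\quad\Gamma\vdash N:\Pi x{:}A.\,B\quad\Gamma,x{:}A\vdash M\,x=N\,x:B}{\Gamma\vdash M=N:\Pi x{:}A.\,B}\,(\text{ext})
$$

$$
\frac{\Gamma\vdash A:\text{type}\quad\Gamma,x{:}A\vdash M=N:B\quad\Gamma\vdash P=Q:A}{\Gamma\vdash(\lambda x{:}A.\,M)\,P=[Q/x]N:[P/x]B}\,(\beta)
$$

$$
\frac{\Gamma\vdash U=V:W}{\Gamma\vdash V=U:W}\,(\text{sym})
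\qquad
\frac{\Gamma\vdash U=U':W\quad\Gamma\vdash U'=V:W}{\Gamma\vdash U=V:W}\,(\text{trans})
$$

$$
\frac{\Gamma\vdash U=V:W\quad\Gamma\vdash W=W':s}{\Gamma\vdash U=V:W'}\,(\text{=conv})
$$

We read these rules over arbitrary contexts, whereas [HP05] presupposes valid ones. This makes no difference when the context of the conclusion is valid. Every rule that adds $x{:}A$ has the premise $\Gamma\vdash A:\text{type}$, except (=lam), where Lemma 2 supplies it.

### 2.4 Elementary Properties

The rules consult $\Gamma$ and $\Sigma$ only to look up heads, so a derivation survives the addition of declarations (*weakening*). A typing derivation ends with the rule for the outermost constructor of its subject, followed by zero or more uses of (conv). By *inversion* we mean reading off the premises of that rule. The letter $J$ stands for $U:W$ or $U=V:W$.

**Lemma 1 (Substitution)** *Suppose $\Gamma'\vdash x[\sigma]:A[\sigma]$ and $\Gamma'\vdash x[\sigma]=x[\theta]:A[\sigma]$ for every $x{:}A$ in $\Gamma$.*

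1. *If $\Gamma\vdash J$ then $\Gamma'\vdash J[\sigma]$.*
2. *If $\Gamma\vdash U:W$ then $\Gamma'\vdash U[\sigma]=U[\theta]:W[\sigma]$.*

**Proof:** By weakening, the hypothesis persists when we extend $\Gamma$ by $x{:}A$, $\Gamma'$ by $x{:}A[\sigma]$, and both substitutions by $x/x$. We can therefore prove each part by induction on the derivation.

In part 1, substitution maps every rule to an instance of itself, except at variables. (The classifiers of constants are closed.) At a variable, the hypothesis gives the typing of $x[\sigma]$, and gives $x[\sigma]=x[\sigma]$ by (sym) and (trans).

In part 2, variables are covered by the hypothesis. Every other rule is replaced by the equality rule of the same name. Part 1 supplies the typing premise of (=pi) and the second premise of (=conv). For (=lam), the induction hypothesis $A[\sigma]=A[\theta]$ gives the premises $A[\sigma]=A[\sigma]$ and $A[\theta]=A[\sigma]$ by (sym) and (trans). All other premises are induction hypotheses. □

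We use four special cases. In the first and last, both substitutions are the identity. In the others they change only $x$.

- *Reflexivity.* If $\Gamma\vdash U:W$ then $\Gamma\vdash U=U:W$.
- *Instantiation.* If $\Gamma,x{:}A\vdash J$ and $\Gamma\vdash M:A$ then $\Gamma\vdash[M/x]J$.
- *Functionality.* If $\Gamma,x{:}A\vdash W:s$, $\Gamma\vdash M:A$, and $\Gamma\vdash M=N:A$, then $\Gamma\vdash[M/x]W=[N/x]W:s$.
- *Context conversion.* If $\Gamma,x{:}A\vdash J$ and $\Gamma\vdash A=B:\text{type}$ then $\Gamma,x{:}B\vdash J$.

**Lemma 2 (Validity)** *Let $\Gamma$ be valid. If $\Gamma\vdash U:W$ then $W$ is valid. If $\Gamma\vdash U=V:W$ then $W$ is valid, $\Gamma\vdash U:W$, and $\Gamma\vdash V:W$.*

**Proof:** By induction on the derivation. For (head) and (=head), use weakening and the validity of $\Gamma$ and $\Sigma$. For (app), invert the valid product and instantiate. For (lam), apply (pi). For (pi), both values of $s$ are valid. The rules (conv), (ext), (sym), (trans), and (=conv) need only their premises, the induction hypothesis, and (conv). Four cases remain.

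**Case:** (=app). By induction, $U,V:\Pi x{:}A.\,W$ and $M,N:A$, and the product is valid. Inversion gives $\Gamma,x{:}A\vdash W:s$, so $[M/x]W$ is valid. Rule (app) gives $U\,M:[M/x]W$ and $V\,N:[N/x]W$. Functionality converts the second classifier to the first.

**Case:** ($\beta$). By induction, $P,Q:A$, and in $\Gamma,x{:}A$ we have $M,N:B$ with $B$ valid. So $[P/x]B$ is valid, and it classifies the left side by (lam) and (app). Instantiation gives $[Q/x]N:[Q/x]B$, and functionality converts this type to $[P/x]B$.

**Case:** (=pi). By induction, $B:\text{type}$, and $U,V:s$ in $\Gamma,x{:}A$. Move the typing of $V$ to $\Gamma,x{:}B$ by context conversion, and apply (pi) to each side.

**Case:** (=lam). By induction, $A,A',A''$ are valid. Hence the induction hypothesis applies to the third premise, and gives $M,N:B$ with $B$ valid in $\Gamma,x{:}A$. Thus $\Pi x{:}A.\,B$ is valid. Context conversion and (lam) give $\lambda x{:}A'.\,M:\Pi x{:}A'.\,B$, and this type equals $\Pi x{:}A.\,B$ by reflexivity, (=pi), and (sym). The right side is treated in the same way. □

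**Lemma 3 (Injectivity of Products)** *If $\Gamma\vdash U=V:W$ and one side is a product, then $U$ is $\Pi x{:}A.\,U'$ and $V$ is $\Pi x{:}B.\,V'$, where $\Gamma\vdash A=B:\mathrm{type}$ and $\Gamma,x{:}A\vdash U'=V':s$.*

**Proof:** By induction on the derivation. A product is not a head, an application, or an object. The last rule is therefore (=pi), (=conv), (sym), or (trans). For the first, the claim consists of premises. For the second, it is the induction hypothesis. For the last two, use the induction hypothesis and context conversion, and apply the same rule to the components. □

Write $W\equiv W'$ if the two classifiers are identical or $\Gamma\vdash W=W':s$. This is an equivalence relation, and the classifier of any judgment can be changed along it.

**Lemma 4 (Classifiers)** *Let $\Gamma$ be valid and $\Gamma\vdash U:W$.*

1. *If also $\Gamma\vdash U:W'$ then $W\equiv W'$.*
2. *If $U\,M$ is typable in $\Gamma$, then $W$ has the form $\Pi x{:}A.\,W'$ with $\Gamma\vdash M:A$.*
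3. *A family of kind $\mathrm{type}$ has no other kind. Every typable family is a spine, or a product of kind $\mathrm{type}$.*

**Proof:** Part 1 is by induction on $U$. We may discard the final conversions of both derivations. For a head or a product, the classifiers are then identical. For an abstraction, use the induction hypothesis on the body, reflexivity on the label, and (=pi). For an application, use the induction hypothesis on the function, Lemma 3, and instantiation.

For part 2, inversion gives $U:\Pi x{:}B.\,W''$ and $M:B$. By part 1 and Lemma 3, $W$ is $\Pi x{:}A.\,W'$ with $A\equiv B$.

For part 3, Lemma 3 shows that the only kind equal to $\text{type}$ is $\text{type}$ itself, so part 1 gives the first claim. A typable product family has kind $\text{type}$ by inversion, and by part 2 it cannot be applied to an argument. □

## 3 Algorithmic Equality

Simple types are given by $\tau,\delta::=\alpha\mid\delta\to\tau$. The base types $\alpha$ are $a^-$, $\text{type}^-$, and $\text{kind}^-$. Erasure extends to all classifiers by

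$$(A\,M)^-=A^-,\qquad(\Pi x{:}A.\,W)^-=A^-\to W^-,$$

and to contexts pointwise. Since it discards objects, $([M/x]W)^-=W^-$. Definitionally equal families or kinds have the same erasure, because each equality rule at those levels preserves this property.

A simple context $\Delta$ declares simple types for variables. For other heads, $\Delta(h)$ is the erasure of the classifier of $h$. Thus $\Gamma^-(h)=\Gamma(h)^-$.

Weak head reduction is generated by $(\lambda x{:}A.\,M)\,P\leadsto[P/x]M$ and by $M\,N\leadsto M'\,N$ whenever $M\leadsto M'$. It is deterministic and is preserved by substitution. Spines, families, and kinds do not reduce.

These are the rules of Harper and Pfenning, again with the levels merged. Objects are compared at types built from the $a^-$, families at erased kinds, and kinds at $\text{kind}^-$.

$$
\frac{U\leadsto U'\quad\Delta\vdash U'\Longleftrightarrow V:\alpha}{\Delta\vdash U\Longleftrightarrow V:\alpha}
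\qquad
\frac{V\leadsto V'\quad\Delta\vdash U\Longleftrightarrow V':\alpha}{\Delta\vdash U\Longleftrightarrow V:\alpha}
\qquad
\frac{\Delta\vdash U\longleftrightarrow V:\alpha}{\Delta\vdash U\Longleftrightarrow V:\alpha}
$$

$$
\frac{\Delta,x{:}\delta\vdash U\,x\Longleftrightarrow V\,x:\tau}{\Delta\vdash U\Longleftrightarrow V:\delta\to\tau}
\qquad
\frac{\Delta\vdash A\Longleftrightarrow B:\text{type}^-\quad\Delta,x{:}A^-\vdash U\Longleftrightarrow V:s^-}{\Delta\vdash\Pi x{:}A.\,U\Longleftrightarrow\Pi x{:}B.\,V:s^-}
$$

$$
\frac{}{\Delta\vdash h\longleftrightarrow h:\Delta(h)}
\qquad
\frac{\Delta\vdash U\longleftrightarrow V:\delta\to\tau\quad\Delta\vdash M\Longleftrightarrow N:\delta}{\Delta\vdash U\,M\longleftrightarrow V\,N:\tau}
$$

The last two rules compare spines argument by argument. Unfolding them and grouping consecutive reductions, we find that $\Delta\vdash U\Longleftrightarrow V:\tau$ is generated by three clauses.

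- **(F)** $\tau=\tau_1\to\tau_2$, and $\Delta,x{:}\tau_1\vdash U\,x\Longleftrightarrow V\,x:\tau_2$.
- **(S)** $\tau=\alpha$, $U\leadsto^*h\,M_1\cdots M_n$, $V\leadsto^*h\,N_1\cdots N_n$, $\Delta(h)=\tau_1\to\cdots\to\tau_n\to\alpha$, and $\Delta\vdash M_i\Longleftrightarrow N_i:\tau_i$ for all $i$.
- **(P)** $\tau=s^-$, $U=\Pi x{:}A.\,U'$, $V=\Pi x{:}B.\,V'$, $\Delta\vdash A\Longleftrightarrow B:\text{type}^-$, and $\Delta,x{:}A^-\vdash U'\Longleftrightarrow V':s^-$.

From here on, algorithmic derivations and their heights refer to these clauses.

At most one clause fits a judgment, and its premises are determined. The *algorithm* follows that clause. At base type it first reduces both sides as far as possible. It checks premises from left to right, and fails as soon as no clause fits. It succeeds exactly on the derivable judgments, but may diverge on others.

**Lemma 5 (Structural Properties)** *Suppose $\Delta\vdash U\Longleftrightarrow V:\tau$.*

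1. *Without changing the height of the derivation, we may reorder $\Delta$, add declarations, or remove declarations of variables not free in $U$ or $V$.*
2. *If $U_0\leadsto^*U$ and $V_0\leadsto^*V$, then $\Delta\vdash U_0\Longleftrightarrow V_0:\tau$.*

**Proof:** Reduction creates no free variables, so the derivation consults $\Delta$ only at free variables of $U$ and $V$. This gives part 1. Part 2 concerns only objects and is by induction on $\tau$. At base type, (S) absorbs the extra steps. At function type, use (F) with $U_0\,x\leadsto^*U\,x$ and $V_0\,x\leadsto^*V\,x$. □

Running the three clauses on a single expression defines its *normal form*:

$$
\begin{aligned}
\mathrm{nf}_\Delta(U,\tau_1\to\tau_2)&=\lambda x.\,\mathrm{nf}_{\Delta,x:\tau_1}(U\,x,\tau_2)\\[2pt]
\mathrm{nf}_\Delta(U,\alpha)&=h\ \mathrm{nf}_\Delta(M_1,\tau_1)\cdots\mathrm{nf}_\Delta(M_n,\tau_n)\\
&\qquad\text{if }U\leadsto^*h\,M_1\cdots M_n\text{ and }\Delta(h)=\tau_1\to\cdots\to\tau_n\to\alpha\\[2pt]
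\mathrm{nf}_\Delta(\Pi x{:}A.\,U,s^-)&=\Pi x{:}\mathrm{nf}_\Delta(A,\text{type}^-).\ \mathrm{nf}_{\Delta,x:A^-}(U,s^-)
\end{aligned}
$$

This is a partial function, undefined when no equation applies or the computation diverges. Its values are finite expressions whose abstractions carry no type labels.

**Lemma 6 (Normal Forms)**

1. *$\Delta\vdash U\Longleftrightarrow V:\tau$ holds if and only if $\mathrm{nf}_\Delta(U,\tau)$ and $\mathrm{nf}_\Delta(V,\tau)$ are defined and identical. In particular, algorithmic equality is symmetric and transitive.*
2. *If both normal forms are defined, the algorithm terminates on $\Delta,U,V,\tau$.*

**Proof:** Each of (F), (S), and (P) performs the corresponding step of $\mathrm{nf}$ on both sides. The only discrepancy is that (P) declares $x{:}A^-$ for both bodies, while the normal form of $\Pi x{:}B.\,V'$ uses $x{:}B^-$. But the normal form of a family at $\text{type}^-$ retains its products and head constants, and so determines its erasure. Hence $A^-=B^-$ whenever $A$ and $B$ have the same normal form.

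Part 1 now follows from left to right by induction on the derivation. From right to left, use induction on the common normal form. Its outermost constructor shows that the same equation was used on both sides, with the same head and number of arguments in the case of spines. The induction hypothesis for its components gives the premises of the matching clause.

Part 2 is by induction on the normal form of $U$. The weak head reductions terminate because they do so in $\mathrm{nf}$. Each recursive call compares expressions whose normal forms are components of the two given ones. For the second call in (P), this holds because that call is made only after the first has succeeded, so that $A^-=B^-$. □

## 4 Completeness of Algorithmic Equality

We show that algorithmic equality is closed under every rule of Section 2.3. Two lemmas are needed, corresponding to identity and cut in the sequent calculus. Neither has a typing hypothesis.

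**Lemma 7 (Identity)** *If $\Delta(h)=\tau$ then $\Delta\vdash h\Longleftrightarrow h:\tau$.*

**Proof:** By induction on $\tau=\tau_1\to\cdots\to\tau_n\to\alpha$. In the context $\Delta,x_1{:}\tau_1,\ldots,x_n{:}\tau_n$, the induction hypothesis gives $x_i\Longleftrightarrow x_i:\tau_i$. So $h\,x_1\cdots x_n\Longleftrightarrow h\,x_1\cdots x_n:\alpha$ by (S). Apply (F) $n$ times. □

**Lemma 8 (Cut)** *Suppose $\Delta\vdash P\Longleftrightarrow Q:\delta$.*

1. *If $\Delta,x{:}\delta\vdash U\Longleftrightarrow V:\tau$ then $\Delta\vdash[P/x]U\Longleftrightarrow[Q/x]V:\tau$.*
2. *If $\Delta\vdash U\Longleftrightarrow V:\delta\to\tau$ then $\Delta\vdash U\,P\Longleftrightarrow V\,Q:\tau$.*

**Proof:** For each $\delta$, part 2 is an instance of part 1: its hypothesis can only come from $\Delta,x{:}\delta\vdash U\,x\Longleftrightarrow V\,x:\tau$ with $x$ fresh.

We prove part 1 by induction on $\delta$, with an inner induction on the height of the derivation of $U\Longleftrightarrow V$.

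**Case:** (F) or (P). Apply the inner induction hypothesis to the premises, using Lemma 5(1) to pass under the new declaration, and reapply the clause. In (P), the declaration is still the right one because $([P/x]A)^-=A^-$.

**Case:** (S), with $U\leadsto^*h\,M_1\cdots M_n$ and $V\leadsto^*h\,N_1\cdots N_n$. Put $M_i'=[P/x]M_i$ and $N_i'=[Q/x]N_i$. Then

$$
\begin{array}{ll}
[P/x]U\leadsto^*([P/x]h)\,M_1'\cdots M_n'&\text{substitution preserves reduction}\\
{}[Q/x]V\leadsto^*([Q/x]h)\,N_1'\cdots N_n'&\text{likewise}\\
\Delta\vdash M_i'\Longleftrightarrow N_i':\tau_i&\text{inner induction hypothesis}
\end{array}
$$

If $h$ is not $x$, clause (S) gives the result. If $h$ is $x$, then $\delta=\tau_1\to\cdots\to\tau_n\to\alpha$. Each $\tau_i$ is smaller than $\delta$, so the outer induction hypothesis provides part 2 at $\tau_i$. Therefore

$$
\begin{array}{ll}
\Delta\vdash P\Longleftrightarrow Q:\tau_1\to\cdots\to\tau_n\to\alpha&\text{assumption}\\
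\Delta\vdash P\,M_1'\cdots M_n'\Longleftrightarrow Q\,N_1'\cdots N_n':\alpha&\text{part 2 at }\tau_1,\ldots,\tau_n\\
\Delta\vdash[P/x]U\Longleftrightarrow[Q/x]V:\alpha&\text{Lemma 5(2)}
\end{array}
$$

□

**Theorem 9 (Completeness)** *If $\Gamma\vdash U=V:W$ then $\Gamma^-\vdash U\Longleftrightarrow V:W^-$.*

**Proof:** By induction on the derivation. Apply the induction hypothesis to the equality premises, and recall that erasure ignores substitution.

**Case:** (=head). Lemma 7.

**Case:** (=app). Lemma 8(2).

**Case:** ($\beta$). Lemma 8(1) gives $[P/x]M\Longleftrightarrow[Q/x]N:B^-$. Expand the left side by Lemma 5(2).

**Case:** (=lam). We have $\Gamma^-,x{:}A^-\vdash M\Longleftrightarrow N:B^-$. Since $(\lambda x{:}A'.\,M)\,x\leadsto M$ and $(\lambda x{:}A''.\,N)\,x\leadsto N$, Lemma 5(2) and (F) give the result.

**Case:** (ext) or (=pi). Clause (F) or (P), respectively.

**Case:** (sym) or (trans). Lemma 6(1).

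**Case:** (=conv). Equal classifiers have the same erasure. □

## 5 Soundness of Algorithmic Equality

The algorithm ignores dependencies, so soundness requires that its inputs be well typed. Lemma 4 recovers the types that erasure has discarded.

**Lemma 10 (Subject Reduction)** *If $\Gamma$ is valid, $\Gamma\vdash U:W$, and $U\leadsto^*U'$, then $\Gamma\vdash U=U':W$, and hence $\Gamma\vdash U':W$.*

**Proof:** By reflexivity, validity, and (trans), it suffices to treat one step. We use induction on its derivation. By Lemma 4(1) and validity, it is enough to obtain the equation at some type.

**Case:** $(\lambda x{:}A.\,M)\,P\leadsto[P/x]M$. Inversion gives $\Gamma\vdash A:\text{type}$ and $\Gamma,x{:}A\vdash M:B$ for some $B$. The abstraction thus has type $\Pi x{:}A.\,B$, so $\Gamma\vdash P:A$ by Lemma 4(2). Apply reflexivity and ($\beta$).

**Case:** $M\,N\leadsto M'\,N$. Use inversion, the induction hypothesis for $M$, reflexivity for $N$, and (=app). □

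**Theorem 11 (Soundness)** *Let $\Gamma$ be valid, $\Gamma\vdash U:W$, and $\Gamma\vdash V:W$. If $\Gamma^-\vdash U\Longleftrightarrow V:W^-$ then $\Gamma\vdash U=V:W$.*

**Proof:** By induction on the height of the algorithmic derivation. As before, it suffices to prove $U=V$ at some classifier. We first draw a consequence of the induction hypothesis.

> $(*)$ Let $h\,M_1\cdots M_k$ and $h\,N_1\cdots N_k$ be typable in $\Gamma$, with $\Gamma(h)^-=\tau_1\to\cdots\to\tau_k\to\tau$. Suppose each $\Gamma^-\vdash M_i\Longleftrightarrow N_i:\tau_i$ has a derivation lower than the given one. Then the two spines are definitionally equal at a classifier whose erasure is $\tau$.

We prove $(*)$ by induction on $k$. For $k=0$, use (=head). For $k>0$, the spines without their last arguments are equal at some $W_0$ with $W_0^-=\tau_k\to\tau$. By validity, both have classifier $W_0$. Lemma 4(2), applied to each, shows that $W_0$ is $\Pi x{:}A.\,W_1$ with $M_k:A$ and $N_k:A$. Since $A^-=\tau_k$, the main induction hypothesis gives $M_k=N_k:A$. Rule (=app) completes the step.

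We now consider the last clause of the derivation.

**Case:** (S). By Lemma 10, $U$ and $V$ are equal to the spines they reduce to, and those spines are typable. They are equal to each other by $(*)$.

**Case:** (P), with $U=\Pi x{:}A.\,U'$ and $V=\Pi x{:}B.\,V'$. Inversion and the induction hypothesis give $A=B:\text{type}$. By inversion and context conversion, $U'$ and $V'$ both have classifier $s$ in $\Gamma,x{:}A$. Apply the induction hypothesis to them, and then (=pi).

**Case:** (F), for objects. The type $W$ is valid and erases to a function type, so it is a product $\Pi x{:}A.\,B$ by Lemma 4(3). By inversion, $A$ is valid. In $\Gamma,x{:}A$, both $U\,x$ and $V\,x$ have type $B$, so they are equal by the induction hypothesis. Apply (ext).

**Case:** (F), for families. Here there is no rule (ext) to apply; this is the gap found in [UCB11]. As in their repair, we use the fact that the algorithm ignores unused variables.

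The kind $W$ is a product, so $U$ and $V$ are spines by Lemma 4(3). Read upward, the derivation applies (F) to introduce variables $y_1,\ldots,y_m$, and then applies (S) to $U\,y_1\cdots y_m$ and $V\,y_1\cdots y_m$. Families do not reduce. Thus $U$ and $V$ have the same head and the same number of arguments, and these arguments are compared in premises of (S). The $y_j$ do not occur in them, so Lemma 5(1) removes the $y_j$ from those premises. Now $(*)$ applies to $U$ and $V$. □

With the theorem proved, $(*)$ holds without the restriction on heights. Together with Lemma 4(1), it gives soundness of the auxiliary judgment too: if $\Gamma\vdash U:W$, $\Gamma\vdash V:W'$, and $\Gamma^-\vdash U\longleftrightarrow V:\tau$, then $\Gamma\vdash U=V:W$, $W\equiv W'$, and $W^-=\tau$.

## 6 Decidability of Equality and Type-Checking

Completeness, applied to the equation $U=U$, already shows that well-typed expressions have normal forms. This gives the main theorem.

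**Theorem 12 (Decidability of Equality)** *Let $\Gamma$ be valid, $\Gamma\vdash U:W$, and $\Gamma\vdash V:W$. Then $\mathrm{nf}_{\Gamma^-}(U,W^-)$ and $\mathrm{nf}_{\Gamma^-}(V,W^-)$ are defined, the algorithm terminates on $\Gamma^-,U,V,W^-$, and the following are equivalent:*

1. *$\Gamma\vdash U=V:W$.*
2. *$\Gamma^-\vdash U\Longleftrightarrow V:W^-$.*
3. *The two normal forms are identical.*

**Proof:** Reflexivity and Theorem 9 give $U\Longleftrightarrow U$ and $V\Longleftrightarrow V$. By Lemma 6, both normal forms are defined, the algorithm terminates, and (2) is equivalent to (3). Theorems 9 and 11 show that (1) is equivalent to (2). □

The type-checker of [HP05] computes a classifier $\mathrm{cl}_\Gamma(U)$ by recursion on $U$. It checks the following conditions from left to right, and fails if one does not hold.

| $U$ | Conditions | $\mathrm{cl}_\Gamma(U)$ |
|---|---|---|
| $h$ | $\Gamma(h)$ is defined | $\Gamma(h)$ |
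| $\lambda x{:}A.\,M$ | $\mathrm{cl}_\Gamma(A)=\text{type}$; $\mathrm{cl}_{\Gamma,x:A}(M)=B$ | $\Pi x{:}A.\,B$ |
| $\Pi x{:}A.\,V$ | $\mathrm{cl}_\Gamma(A)=\text{type}$; $\mathrm{cl}_{\Gamma,x:A}(V)=s$ | $s$ |
| $V\,M$ | $\mathrm{cl}_\Gamma(V)=\Pi x{:}A.\,W$; $\mathrm{cl}_\Gamma(M)=B$; $\Gamma^-\vdash A\Longleftrightarrow B:\text{type}^-$ | $[M/x]W$ |

**Theorem 13 (Decidability of Type-Checking)**

1. *For valid $\Gamma$, the computation of $\mathrm{cl}_\Gamma(U)$ terminates. It returns a classifier of $U$ if there is one, and fails otherwise.*
2. *All typing and equality judgments in valid contexts are decidable, as is the validity of contexts and signatures.*

**Proof:** Part 1 is by induction on $U$. A context is extended only by a type already found valid. In the last row, $A$ and $B$ are valid by Lemma 2 and inversion, so by Theorem 12 the comparison terminates and decides $A=B:\text{type}$. Hence the computation terminates, and the typing rules justify any classifier it returns.

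If $U$ is typable, the recursive calls succeed by inversion and induction. The tests against $\text{type}$ and $s$ succeed by Lemma 4(3) and because a kind has only the classifier $\text{kind}$. In the last row, Lemma 4(2) shows that $\mathrm{cl}_\Gamma(V)$ is a product $\Pi x{:}A.\,W$ with $M:A$. Then $A\equiv B$ by Lemma 4(1), so the comparison succeeds.

For part 2, a classifier $W$ other than $\text{kind}$ is valid exactly when $\mathrm{cl}_\Gamma(W)$ is $\text{type}$ or $\text{kind}$. By Lemmas 2 and 4(1), $\Gamma\vdash U:W$ holds exactly when $W$ is valid and $\mathrm{cl}_\Gamma(U)$ returns some $W'\equiv W$. Theorem 12 decides the last condition. To decide an equation, check both typings, which are necessary by Lemma 2, and apply Theorem 12. Signatures and contexts are checked one declaration at a time, each over the part already found valid. □

## 7 Quasi-Canonical Forms

The normal form of an object is built from unlabeled abstractions and fully applied variables and constants. It is the *quasi-canonical form* of [HP05], whose instrumented algorithm assembles its output by the first two equations for $\mathrm{nf}$. By Theorem 12, every well-typed object has such a form, and two objects of the same type are equal exactly when their forms coincide.

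It remains to restore the labels. Write $|O|$ for the object $O$ with the type labels of its abstractions deleted.

**Theorem 14 (Quasi-Canonical Forms)** *If $\Gamma$ is valid and $\Gamma\vdash M:A$, then there is an object $O$ with $\Gamma\vdash O:A$, $\Gamma\vdash M=O:A$, and $|O|=\mathrm{nf}_{\Gamma^-}(M,A^-)$.*

**Proof:** By induction on the normal form. The typing of $O$ follows from the equation by validity. By Lemma 4(3), $A$ is a product or a spine.

**Case:** $A=\Pi x{:}B.\,C$. The induction hypothesis for $M\,x$ gives $\Gamma,x{:}B\vdash M\,x=O':C$. Put $O=\lambda x{:}B.\,O'$, which has type $A$ by (lam). Lemma 10 gives $O\,x=O'$. Hence $M\,x=O\,x$, and (ext) gives $M=O:A$.

**Case:** $A$ is a spine. Then $M\leadsto^*h\,M_1\cdots M_n$ with $\Gamma(h)^-=\tau_1\to\cdots\to\tau_n\to A^-$. By Lemma 10, this reduct is typable and equal to $M$. We choose $O_1,\ldots,O_n$ in turn, maintaining

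$$\Gamma\vdash h\,M_1\cdots M_i=h\,O_1\cdots O_i:A_i,\qquad A_i^-=\tau_{i+1}\to\cdots\to\tau_n\to A^-.$$

Start with $A_0=\Gamma(h)$. For $i<n$, validity and Lemma 4(2) show that $A_i$ is $\Pi x{:}B.\,C$ with $M_{i+1}:B$ and $B^-=\tau_{i+1}$. The induction hypothesis supplies $O_{i+1}$, and (=app) extends the equation. Finally take $O=h\,O_1\cdots O_n$; we have $A_n\equiv A$ by Lemma 4(1). □

## 8 Conclusions

We have proved that the algorithm of Harper and Pfenning is sound, complete, and terminating at all three levels of LF, and have derived decidability of type-checking and existence of quasi-canonical forms. The table shows where the argument has become shorter. Its numbering follows the arXiv version of [HP05].

| In [HP05] | Here |
|---|---|
| Reflexivity, substitution, context conversion, and two functionality lemmas (2–5, 8) | Lemma 1 |
| Determinacy, symmetry, transitivity, and decidability for normalizing terms (15–17, 30); the instrumented algorithm | Three equations and Lemma 6 |
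| Kripke relations on objects, families, and substitutions, with their theory (18–25) | Lemmas 5(2), 7, and 8, and the rule check in Theorem 9 |

The syntactic alternatives discussed in the introduction also need machinery that is absent here. We never reduce under a binder or contract an $\eta$-redex, so no question of confluence arises. We use only ordinary substitution, so there are no composition laws for hereditary substitution to prove and no second type system to relate to the first. The work of normalization is done in the case $h=x$ of Lemma 8.

The proof depends on two features of this theory. Lemma 8 needs simple types that substitution leaves unchanged, so it does not apply as it stands to polymorphism or to types computed from objects. Lemma 3, like its counterpart in [HP05], relies on the absence of family-level abstraction. Lennon-Bertrand [Len25] analyzes the role of injectivity in conversion checkers for richer theories, and Carneiro et al. [CCF+26] establish it for such theories by domain-theoretic means.
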